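\documentclass[11pt, a4paper, english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\delbar}{\bar{\partial}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
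\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[Weil fourfolds with discriminant 1 and a bundle of rank two]{The Hodge conjecture for Weil fourfolds with discriminant 1 via a vector bundle of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{altabstract}
Nous démontrons de façon brève que toute puissance d'une variété abélienne de type Weil, de dimension 4 et de discriminant 1, vérifie la conjecture de Hodge. Les cycles proviennent d'un seul fibré explicite de rang deux, que l'on déforme grâce à un calcul de dimensions.
\end{altabstract}

\begin{abstract}
Every power of an abelian fourfold of Weil type with discriminant 1 satisfies the Hodge conjecture, by theorems of Markman and Floccari. We present a short proof which uses neither hyper-K\"ahler varieties nor semiregularity. For an abelian surface $A$, the Serre construction applied to the two axes of $A\times\hat{A}$ gives a bundle of rank two on the blow-up of the origin. Its adjoint bundle deforms with the torus subject to at most 11 equations, while the locus where its second Chern class stays Hodge has codimension 11. Hence it deforms along this locus, which contains a complete family of Weil fourfolds for each imaginary quadratic field. Classical invariant theory then gives the result for the powers.
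\end{abstract}

\maketitle

\section{Introduction}

The Hodge classes on an abelian variety need not be polynomials in divisor classes. Weil \cite{Weil} found a systematic source of such classes, and proposed them as a test of the Hodge conjecture.

We recall his construction in dimension $4$. Let $K=\QQ(\sqrt{-d})$, with $d$ a positive integer. An abelian fourfold $B$ with an embedding $K\subset\End_{\QQ}(B)$ is of \textit{$K$-Weil type} if both eigenspaces of $K$ in $H^{1,0}(B)$ have dimension $2$. The plane $\bigwedge^4_KH^1(B,\QQ)\subset H^4(B,\QQ)$ then consists of Hodge classes, the \textit{Hodge--Weil classes}. Once polarized, these varieties move in $4$-dimensional families, classified up to isogeny by $K$ and by a \textit{discriminant} in $\QQ^*/\mathrm{Nm}(K^*)$.

The first cycles representing Hodge--Weil classes in a complete family were found by Schoen \cite{Schoen}, for $K=\QQ(\sqrt{-3})$ and $K=\QQ(\sqrt{-1})$. Markman \cite{Mar23} treated all fields at once.

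\begin{theorem}[Markman]\label{thm:Weil}
Let $B$ be an abelian fourfold of Weil type with discriminant $1$. Then every Hodge--Weil class on $B$ is algebraic.
\end{theorem}

Special members of the families, and their powers, carry further Hodge classes. Floccari \cite{Flo25} dealt with all of them, using K3 surfaces and results of Varesco \cite{Varesco}.

\begin{theorem}[Floccari]\label{thm:powers}
Let $B$ be an abelian fourfold of Weil type with discriminant $1$. Then $B^n$ satisfies the Hodge conjecture for every $n\geq 1$.
\end{theorem}

Several proofs are now available. The one in \cite{Mar23} deforms hyperholomorphic sheaves along with varieties of generalized Kummer type. Floccari and Fu \cite{FF} obtain both theorems from singular OG6-varieties and the Kuga--Satake construction. Van Geemen and Rapagnetta \cite{vGR} simplify their proof of Theorem \ref{thm:Weil}: they embed the Kummer variety of a general $B$ in a manifold of $\mathrm{K}3^{[3]}$-type, using the birational geometry and the Torelli theorem for such manifolds, and pull back its second Chern class. In another direction, Markman \cite{Mar25} removes the hypothesis on the discriminant from Theorem \ref{thm:Weil} by applying a twisted semiregularity theorem on abelian sixfolds; Perry \cite{Perry} has streamlined part of that argument. More general results are announced in the preprints \cite{OAI1, OAI2}.

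Our aim is to prove Theorem \ref{thm:Weil} and Theorem \ref{thm:powers} with textbook tools. The main ones are the cohomology of the Poincar\'e bundle, the Serre construction, the implicit function theorem and the first fundamental theorem of invariant theory. No hyper-K\"ahler variety, moduli space of sheaves, Kuga--Satake variety or semiregularity theorem intervenes.

\subsection*{Ingredients of the proof}
Let $A$ be an abelian surface, let $P$ be the Poincar\'e bundle on $B_0\coloneqq A\times\hat{A}$, and consider the two axes $A_1\coloneqq A\times\{0\}$ and $A_2\coloneqq\{0\}\times\hat{A}$. We call
\[
\gamma\coloneqq 4[A_1]+4[A_2]-c_1(P)^2\in H^4(B_0,\ZZ)
\]
the \textit{Cayley class}. Let $\pi\colon Y\to B_0$ be the blow-up of the origin. The strict transforms of the axes are disjoint, and the Serre construction turns their union into a vector bundle $F$. We write $\ad F$ for its bundle of trace-free endomorphisms.

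\begin{theorem}\label{thm:bundle}
There is a vector bundle $F$ of rank $2$ on $Y$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\pi_*c_2(\ad F)=\gamma$;
\item $H^1(Y,\ad F)=0$ and $\dim H^2(Y,\ad F)\leq 11$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:Weil} follows by counting dimensions. The complex torus $B_0$ has $16$ moduli. By $(ii)$, the bundle $\ad F$ deforms over a locus of dimension at least $16-11=5$. By $(i)$, this locus lies in the Hodge locus of $\gamma$, which is smooth of dimension at most $5$. So the two loci agree near $B_0$. For a suitable $A$ and every $K$, the Hodge locus contains a complete family through $B_0$ of fourfolds of $K$-Weil type with discriminant $1$. On this family $\gamma$ is a non-zero Hodge--Weil class plus a multiple of the square of the polarization.

The closest earlier work is \cite{Mar23}. The Cayley class, its $5$-dimensional family of tori and the plan of deforming a sheaf over this family all come from there, and were inspired by O'Grady \cite{OG}. Our $\gamma$ is given by Markman's formula for his class $c_w$, with $w$ the Chern character of the ideal of one point, whereas he works with at least three points. The bundle $F$ was suggested by his relative extension sheaf in the one-point case. Section \ref{sec:prelim} redoes in coordinates the linear algebra that we need; see also \cite{vG22}. A bundle of rank two appears in \cite{vGR} as well, as the normal bundle of the Kummer variety. What we add is the direct construction of $F$ and the bound in $(ii)$, which is sharp enough that no obstruction has to be shown to vanish.

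To pass to Theorem \ref{thm:powers}, we check that the Hodge group of any Weil fourfold is the kernel of a determinant on a product of classical groups. The relevance of this property is known from Milne's ``almost-neat'' abelian varieties \cite{Milne}. The Hodge groups of abelian fourfolds were determined by Moonen and Zarhin \cite{MZ95, MZ99}, but a short direct argument suffices here.

\subsection*{Conventions}
A complex cohomology class on a smooth projective variety is called \textit{algebraic} if it is a $\CC$-linear combination of classes of subvarieties. For a rational class, the coefficients can then be taken in $\QQ$.

\section{Preliminaries on Weil fourfolds and the Cayley class}\label{sec:prelim}

We refer to \cite[\S5]{vG94} for the following facts. Let $B$ be a fourfold of $K$-Weil type, and let $H^1(B,\CC)=W\oplus\overline{W}$ be the decomposition into eigenspaces for $K$. If $w$ generates $\bigwedge^4W$, the Hodge--Weil classes span $\CC w\oplus\CC\bar{w}$. There is a polarization $h$ lying in $W\otimes\overline{W}\subset H^2(B,\CC)$, and we only consider such polarizations. The formula $h(u,\sqrt{-d}\,v)+\sqrt{-d}\,h(u,v)$ defines a $K$-Hermitian form of signature $(2,2)$ on $H_1(B,\QQ)$. The discriminant of $(B,h)$ is its determinant modulo norms.

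The complex structures on $H_1(B,\RR)$ which commute with $K$ and are polarized by $h$ form a connected complex manifold $\cD$ of dimension $4$. It carries a projective family of fourfolds of $K$-Weil type, the \textit{complete family} through $(B,h)$, in which $W$, $w$ and $h$ are constant. Hermitian forms over $K$ are classified by their signature and discriminant. Hence any fourfold of $K$-Weil type with the same discriminant as $(B,h)$ is $K$-linearly isogenous to a member of this family.

In the rest of this section $A$ is the square of the elliptic curve $\CC/\ZZ[i]$, so that $B_0$ is the fourth power of this curve. There are bases $x_1,\dots,x_4$ of $H^1(A,\ZZ)$ and $y_1,\dots,y_4$ of $H^1(\hat{A},\ZZ)$ such that
\[
x_1+ix_2,\qquad x_3+ix_4,\qquad y_1+iy_2,\qquad y_3+iy_4
\]
are holomorphic $1$-forms on the four factors, and $p\coloneqq c_1(P)=\sum_jx_jy_j$. Setting $\xi\coloneqq x_1x_2x_3x_4$ and $\eta\coloneqq y_1y_2y_3y_4$, we have $\gamma=4\xi+4\eta-p^2$.

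\begin{lemma}\label{lem:Weil}
For every $d\in\ZZ_{>0}$, the fourfold $B_0$ has a structure of $\QQ(\sqrt{-d})$-Weil type and a polarization $h$ of discriminant $1$ such that
\begin{equation}\label{eq:Cayley}
d\cdot\gamma=h^2-w-\bar{w}
\end{equation}
for a generator $w$ of $\bigwedge^4W$.
\end{lemma}
\begin{proof}
Put $\delta\coloneqq\sqrt{-d}$, and let $W$ be spanned by
\[
w_1=x_1+\delta y_2,\qquad w_2=x_2-\delta y_1,\qquad w_3=y_3+\delta x_4,\qquad w_4=y_4-\delta x_3.
\]
Then $W$ is defined over $K$ and $H^1(B_0,\CC)=W\oplus\overline{W}$. Letting $k\in K$ act by $k$ on $W$ and by $\bar{k}$ on $\overline{W}$ thus gives an action of $K$ on $H^1(B_0,\QQ)$. The classes
\begin{align*}
w_1\pm iw_2&=(x_1\pm ix_2)\mp i\delta(y_1\pm iy_2),\\
w_3\pm iw_4&=(y_3\pm iy_4)\mp i\delta(x_3\pm ix_4)
\end{align*}
have type $(1,0)$ for the upper signs and type $(0,1)$ for the lower signs. So the action preserves the Hodge decomposition and is of Weil type.

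Write $a=x_1x_2$, $a'=x_3x_4$, $b=y_1y_2$ and $b'=y_3y_4$ for the point classes of the four factors. The class
\[
h\coloneqq(a+db)+(b'+da')=\mathrm{Re}(w_1\bar{w}_2+w_3\bar{w}_4)
\]
is ample and lies in $W\otimes\overline{W}$. In the $K$-linear coordinates $w_j$ on $H_1(B_0,\QQ)$, its Hermitian form is a sum of two hyperbolic planes. Hence the discriminant is $1$.

Finally, write $p=q+q'$, with $q=x_1y_1+x_2y_2$ and $q'=x_3y_3+x_4y_4$. We have
\[
p^2=2qq'-2ab-2a'b',\qquad w_1w_2=a-db-\delta q,\qquad w_3w_4=b'-da'+\delta q'.
\]
For $w\coloneqq w_1w_2w_3w_4$ we obtain
\begin{align*}
h^2&=2(a+db)(b'+da')+2d(ab+a'b'),\\
w+\bar{w}&=2(a-db)(b'-da')+2d\,qq'.
\end{align*}
The difference is $4d(aa'+bb')-d\,p^2=d\cdot\gamma$.
\end{proof}

We next deform $B_0$ as a complex torus. Let $U$ be a small ball around $0$ in the $16$-dimensional space $T\coloneqq\Hom(H^{1,0}(B_0),H^{0,1}(B_0))$. Over $U$ there is a holomorphic family of complex tori $B_t$, with fixed underlying real torus, such that $H^{1,0}(B_t)$ is the graph of $t$.

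\begin{lemma}\label{lem:HodgeLocus}
There is a linear subspace $N\subset T$ of dimension at most $5$ such that, for $t\in U$, the class $\gamma$ is of type $(2,2)$ on $B_t$ if and only if $t\in N$.
\end{lemma}
\begin{proof}
Extend $t$ by zero on $H^{0,1}(B_0)$, and then to a derivation of the algebra $H^{\bullet}(B_0,\CC)$, of type $(-1,1)$. The automorphism $\exp(t)$ carries the Hodge filtration of $B_0$ to that of $B_t$. As $\gamma$ is real, it has type $(2,2)$ on $B_t$ if and only if $\exp(-t)\gamma$ has no component of type $(1,3)$ or $(0,4)$ on $B_0$. This means that $t(\gamma)=0$, a linear condition which defines $N$.

Decompose $t$ into four blocks:
\begin{align*}
t'&\colon H^{1,0}(A)\to H^{0,1}(A), & t_-&\colon H^{1,0}(A)\to H^{0,1}(\hat{A}),\\
t''&\colon H^{1,0}(\hat{A})\to H^{0,1}(\hat{A}), & t_+&\colon H^{1,0}(\hat{A})\to H^{0,1}(A).
\end{align*}
A surface has no classes of type $(1,3)$, so $t'(\xi)=t''(\eta)=0$. The K\"unneth components of the equation $t(\gamma)=0$ are therefore
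\[
p\cdot\bigl(t'(p)+t''(p)\bigr)=0,\qquad 2t_-(\xi)=p\cdot t_+(p),\qquad 2t_+(\eta)=p\cdot t_-(p).
\]
Since $p$ is a non-degenerate $2$-form in eight variables, multiplication by $p$ is injective on $H^2$. By the first equation, $t'$ determines $t''(p)=\sum_jx_jt''(y_j)$, and hence $t''$. The maps $t_-\mapsto t_-(\xi)$ and $t_+\mapsto t_+(\eta)$ are injective, as one sees by expanding with the Leibniz rule. So $t_+(p)$ determines $t_-$ by the second equation, and $t_-$ determines $t_+$ by the third. Thus $t\in N$ is determined by $t'$, which lies in a space of dimension $4$, and by $t_+(p)$, which lies in the line $H^{0,2}(A)$.
\end{proof}

\section{A bundle of rank two and its deformations}\label{sec:bundle}

We first prove Theorem \ref{thm:bundle}, for which $A$ may be any abelian surface. Let $\fm$, $I_1$ and $I_2$ be the ideal sheaves in $B_0$ of the origin, of $A_1$ and of $A_2$. Recall that $P$ is trivial on both axes.

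\begin{lemma}\label{lem:Poincare}
Let $j\in\{1,2\}$.
\begin{enumerate}[label=(\roman*)]
\item We have $H^i(B_0,P)=0$ for $i\neq 2$, and the restriction map $H^2(B_0,P)\to H^2(A_j,P|_{A_j})\cong\CC$ is an isomorphism.
\item We have $h^1(B_0,P\otimes I_j^2)=2$ and $h^2(B_0,P\otimes I_j^2)=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we may take $j=1$. Let $f\colon B_0\to\hat{A}$ be the projection. By \cite[\S13]{Mumford}, $R^if_*P$ vanishes for $i\neq 2$, and $R^2f_*P$ is the skyscraper sheaf $\CC$ at the origin. The Leray spectral sequence and base change in top degree give $(i)$.

We have $I_1^2=f^*(\fn^2)$, where $\fn$ is the ideal of $0\in\hat{A}$. As $f$ is flat, the projection formula gives $H^i(B_0,P\otimes I_1^2)\cong\Tor_{2-i}(\fn^2,\CC)$, computed over the local ring of $\hat{A}$ at $0$. Now $(ii)$ follows from the minimal resolution
\begin{equation}\label{eq:resolution}
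0\to\cO^{\oplus 2}\longrightarrow\cO^{\oplus 3}\xrightarrow{(u^2,\,uv,\,v^2)}(u,v)^2\to 0
\end{equation}
of the square of the ideal generated by two local coordinates $u,v$.
\end{proof}

Let $D$ be the exceptional divisor of $\pi\colon Y\to B_0$. We have $\omega_Y=\cO_Y(3D)$, and
\begin{equation}\label{eq:blowup}
R\pi_*\cO_Y(kD)=\cO_{B_0}\ \text{ for }0\leq k\leq 3,\qquad R\pi_*\cO_Y(-2D)=\fm^2.
\end{equation}
The strict transform $Z_j$ of $A_j$ is the blow-up of $A_j$ at the origin, with exceptional curve $D\cap Z_j$. As $A_j$ has trivial normal bundle, that of $Z_j$ is $\cO_{Z_j}(-D)^{\oplus 2}$. The axes meet transversally, so $Z_1$ and $Z_2$ are disjoint. We set
\[
Z\coloneqq Z_1\sqcup Z_2,\qquad M\coloneqq\pi^*P\otimes\cO_Y(-2D),
\]
so that $M|_Z\cong\det N_{Z/Y}$.

\begin{proposition}\label{prop:Serre}
There is an extension
\begin{equation}\label{eq:Serre}
0\to M^{-1}\to F\to I_Z\to 0
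\end{equation}
such that $F$ is locally free, $h^1(Y,F)=0$ and $h^2(Y,F)=4$.
\end{proposition}
\begin{proof}
We have $M\otimes\omega_Y=\pi^*P(D)$. By Serre duality, \eqref{eq:blowup} and Lemma \ref{lem:Poincare}, the group $H^i(Y,M^{-1})$ is zero for $i\neq 2$ and is a line for $i=2$. The sheaf $\mathcal{E}xt^i(\cO_{Z_j},M^{-1})$ is zero for $i\neq 2$, and equals $\det N_{Z_j/Y}\otimes M^{-1}\cong\cO_{Z_j}$ for $i=2$. So $\Ext^2(\cO_{Z_j},M^{-1})$ is a line as well. The map
\[
g_j\colon\Ext^2(\cO_{Z_j},M^{-1})\to H^2(Y,M^{-1})
\]
induced by $\cO_Y\to\cO_{Z_j}$ is Serre dual to the restriction
\[
H^2(Y,\pi^*P(D))\to H^2(Z_j,\pi^*P(D)|_{Z_j}).
\]
Since $R\pi_*\cO_Y(D)=\cO_{B_0}$ and $R\pi_*\cO_{Z_j}(D)=\cO_{A_j}$, this restriction is the map of Lemma \ref{lem:Poincare} $(i)$. Hence $g_1$ and $g_2$ are isomorphisms.

Choose non-zero classes $e_j\in\Ext^2(\cO_{Z_j},M^{-1})$ with $g_1(e_1)+g_2(e_2)=0$. By the exact sequence
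\[
\Ext^1(I_Z,M^{-1})\to\Ext^2(\cO_Z,M^{-1})\xrightarrow{g_1+g_2}H^2(Y,M^{-1}),
\]
the pair $(e_1,e_2)$ comes from an extension \eqref{eq:Serre}. Its class generates the sheaf $\mathcal{E}xt^1(I_Z,M^{-1})\cong\cO_Z$ at every point. This is Serre's criterion for $F$ to be locally free; see \cite[Chapter I, \S5.1]{OSS}.

By the K\"unneth formula, the restriction $H^i(Y,\cO_Y)\to H^i(Z,\cO_Z)$ is the diagonal $\CC\to\CC^2$ for $i=0$, an isomorphism for $i=1$, and a surjection $\CC^6\to\CC^2$ for $i=2$. Thus $h^1(I_Z)=1$ and $h^2(I_Z)=4$. The composition of connecting maps
\[
H^0(Z,\cO_Z)\to H^1(Y,I_Z)\to H^2(Y,M^{-1})
\]
is, up to sign, the Yoneda product with $(e_1,e_2)$. It sends $(1,0)$ to $\pm g_1(e_1)\neq 0$. So the second map is an isomorphism, and \eqref{eq:Serre} gives $H^1(F)=0$ and $H^2(F)\cong H^2(I_Z)$.
\end{proof}

\begin{lemma}\label{lem:square}
We have $h^1(Y,M\otimes I_Z^2)=0$ and $h^2(Y,M\otimes I_Z^2)\leq 7$.
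\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{eq:push}
R\pi_*\bigl(I_{Z_j}^2(-2D)\bigr)=I_j^2.
\end{equation}
This is a local question near the origin, where $A_j$ is defined by two coordinates $u,v$. As sections of $\cO_Y(-D)$, they cut out $Z_j$ transversally. So \eqref{eq:resolution} gives an exact sequence
\[
0\to\cO_Y(D)^{\oplus 2}\longrightarrow\cO_Y^{\oplus 3}\xrightarrow{(u^2,\,uv,\,v^2)}I_{Z_j}^2(-2D)\to 0
\]
over a neighbourhood of the origin, and \eqref{eq:push} follows from \eqref{eq:blowup}.

Since $Z_1$ and $Z_2$ are disjoint, the sequence $0\to I_Z^2\to I_{Z_1}^2\oplus I_{Z_2}^2\to\cO_Y\to 0$ is exact. Tensor it with $M$ and take cohomology. By \eqref{eq:blowup}, \eqref{eq:push} and the vanishing of $H^0(P)$, we get an exact sequence
\begin{multline*}
0\to H^1(M\otimes I_Z^2)\to\bigoplus_jH^1(P\otimes I_j^2)\xrightarrow{\ \rho\ }H^1(P\otimes\fm^2)\\
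\to H^2(M\otimes I_Z^2)\to\bigoplus_jH^2(P\otimes I_j^2).
\end{multline*}
The last term has dimension $6$ by Lemma \ref{lem:Poincare} $(ii)$. It remains to show that $\rho$ is injective with a cokernel of dimension $1$.

As $H^0(P)=H^1(P)=0$, we have $H^1(P\otimes J)=H^0(P\otimes\cO/J)$ for any ideal sheaf $J$, compatibly with inclusions. The target of $\rho$ is thus $P\otimes\cO/\fm^2$, of dimension $5$. The space $H^0(P\otimes\cO/I_j^2)$ has dimension $2$ by Lemma \ref{lem:Poincare} $(ii)$. It therefore equals its subspace $H^0(P\otimes I_j/I_j^2)$, because $P\otimes I_j/I_j^2$ is a trivial bundle of rank $2$ on $A_j$. Hence $\rho$ maps the $j$-th summand isomorphically onto the conormal space of $A_j$ at the origin, inside $P\otimes\fm/\fm^2$. The two conormal spaces intersect trivially, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Let $F$ be as in Proposition \ref{prop:Serre}. The map $F\to I_Z$ is a section of $F^{\vee}$ with zero scheme $Z$, and \eqref{eq:Serre} is its Koszul complex. So $\det F=M^{-1}$ and $c_2(F)=[Z]$, and
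\[
c_2(\ad F)=4c_2(F)-c_1(F)^2=4[Z]-\bigl(\pi^*c_1(P)-2[D]\bigr)^2.
\]
The terms involving $[D]$ are killed by $\pi_*$, since $D$ maps to a point. This proves $(i)$.

The sequence $0\to M^{-1}\otimes F\to\Sym^2F\to I_Z^2\to 0$ induced by \eqref{eq:Serre} is exact, being locally of the form \eqref{eq:resolution} along $Z$. As $\ad F\cong\Sym^2F\otimes M$, we obtain
\[
0\to F\to\ad F\to M\otimes I_Z^2\to 0.
\]
By Proposition \ref{prop:Serre} and Lemma \ref{lem:square}, $h^1(\ad F)=0$ and $h^2(\ad F)\leq 4+7=11$.
\end{proof}

To deform $\ad F$ we need the standard principle that the obstruction space bounds the number of equations. We include the proof, which is Kuranishi's argument \cite{Kuranishi}.

\begin{lemma}\label{lem:Kuranishi}
Let $(Y_t)_{t\in U}$ be a holomorphic family of compact complex manifolds over a ball $U$ centred at $0$. Let $F$ be a holomorphic vector bundle on $Y=Y_0$ with $H^1(Y,\ad F)=0$. After shrinking $U$, there is a holomorphic map
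\[
\kappa\colon U\to H^2(Y,\ad F),\qquad\kappa(0)=0,
\]
such that the $C^{\infty}$ bundle underlying $\ad F$ has a holomorphic structure on $Y_t$ whenever $\kappa(t)=0$.
\end{lemma}
\begin{proof}
Choose a $C^{\infty}$ trivialization $Y\times U$ of the family in which the slices $\{y\}\times U$ are holomorphic \cite[Proposition 9.5]{Voisin}. Then $T^{0,1}_{Y_t}$ is the graph of a map $\mu_t\colon T^{0,1}_Y\to T^{1,0}_Y$ which depends holomorphically on $t$, with $\mu_0=0$. Let $r_t$ be the pull-back of forms along $1+\mu_t$. It identifies the $(0,k)$-forms of $Y_t$ with those of $Y$, and kills the forms of the other types on $Y_t$.

Fix Hermitian metrics on $Y$ and $F$. Let $\nabla$ be the Chern connection of $F$, and let $R$ be the trace-free part of its curvature. For $a\in\mathcal{A}^{0,1}(Y,\ad F)$, the trace-free curvature of $\nabla+a$ is $R+\nabla a+a\wedge a$. Put
\[
\Phi(t,a)\coloneqq r_t(R+\nabla a+a\wedge a)\in\mathcal{A}^{0,2}(Y,\ad F),
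\]
so that $\Phi(0,a)=\delbar a+a\wedge a$. If $\Phi(t,a)=0$, the curvature of the connection induced by $\nabla+a$ on $\ad F$ has no $(0,2)$-part on $Y_t$. This connection then defines a holomorphic structure on $Y_t$ \cite[Chapter I, Proposition 3.7]{Kobayashi}.

Consider first the equation
\begin{equation}\label{eq:gauge}
\delbar^*\Phi(t,a)+\delbar\delbar^*a=0.
\end{equation}
Its left-hand side is a holomorphic map $U\times C^{2,\alpha}\to C^{0,\alpha}$, for H\"older spaces of $(0,1)$-forms, and it vanishes at $(0,0)$. Its derivative in $a$ at that point is the Laplacian, which is invertible because $H^1(Y,\ad F)=0$. The implicit function theorem gives a solution $a_t$, holomorphic in $t$, with $a_0=0$. For small $t$ the equation is semilinear elliptic, so $a_t$ is smooth. Set $\Phi_t\coloneqq\Phi(t,a_t)$, and let $\kappa(t)$ be the harmonic part of $\Phi_t$.

The two terms of \eqref{eq:gauge} are orthogonal, so $\delbar^*\Phi_t=0$. The $(0,3)$-part on $Y_t$ of the Bianchi identity for $\nabla+a_t$, transported by $r_t$, reads $\delbar_t\Phi_t=0$. Here $\delbar_t$ is a first-order operator whose coefficients tend uniformly to those of $\delbar$ as $t\to 0$. If $\kappa(t)=0$, the elliptic estimate for $\delbar+\delbar^*$ yields
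\[
\|\Phi_t\|_{W^{1,2}}\leq C\,\|\delbar\Phi_t\|_{L^2}=C\,\|(\delbar-\delbar_t)\Phi_t\|_{L^2},
\]
with $C$ independent of $t$. For small $t$ the right-hand side is at most $\tfrac12\|\Phi_t\|_{W^{1,2}}$, and hence $\Phi_t=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:Weil} and Theorem \ref{thm:powers}}

\begin{proof}[Proof of Theorem \ref{thm:Weil}]
Take $A$ and the family $(B_t)_{t\in U}$ as in Section \ref{sec:prelim}. Blowing up the zero section gives a family of compact K\"ahler manifolds $Y_t$, with maps $\pi_t\colon Y_t\to B_t$. Apply Lemma \ref{lem:Kuranishi} to the bundle $F$ of Theorem \ref{thm:bundle}. The analytic set $S\coloneqq\kappa^{-1}(0)$ contains $0$ and is defined by at most $11$ equations, so
\[
\dim_0S\geq 16-11=5.
\]
For $t\in S$ we have a holomorphic bundle $E_t$ on $Y_t$ with the same underlying $C^{\infty}$ bundle as $\ad F$. Thus $\pi_{t*}c_2(E_t)=\gamma$, and $\gamma$ has type $(2,2)$ on $B_t$. By Lemma \ref{lem:HodgeLocus}, $S$ lies in the linear space $N$, of dimension at most $5$. It follows that $S$ contains a neighbourhood of $0$ in $N$.

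Now fix $d$, and let $\cD$ be the base of the complete family through the polarized Weil fourfold $(B_0,h)$ of Lemma \ref{lem:Weil}. By \eqref{eq:Cayley}, $\gamma$ is a Hodge class on every member of this family. The members close to $B_0$ are therefore of the form $B_t$ with $t\in N$, hence with $t\in S$. For these, $Y_t$ is projective, so $E_t$ is an algebraic bundle and $\gamma=\pi_{t*}c_2(E_t)$ is an algebraic class.

The locus in $\cD$ where $\gamma$ is algebraic is a countable union of closed analytic subsets, by the properness of relative Hilbert schemes. We have shown that it contains a non-empty open set. By Baire's theorem and the connectedness of $\cD$, it is all of $\cD$.

By \eqref{eq:Cayley}, the class $w+\bar{w}$ is then algebraic on every member of the family. So is its pull-back $k^4w+\bar{k}^4\bar{w}$ by any $k\in K$. Choosing $k$ with $k^4\notin\QQ$, we see that $w$ and $\bar{w}$ are algebraic. Every fourfold of $K$-Weil type with discriminant $1$ is $K$-linearly isogenous to a member of the family, and the theorem follows.
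\end{proof}

We turn to the powers. Let $B$ be a fourfold of Weil type, of any discriminant. Let $\nu\colon\CC^*\to\GL(H^1(B,\CC))$ be the cocharacter with weight $1$ on $H^{1,0}$ and weight $-1$ on $H^{0,1}$. The complexified Hodge group $G$ of $B$ is the group generated by the conjugates of $\nu$ under $\mathrm{Aut}(\CC)$. It is connected and reductive, and its invariants in $H^{\bullet}(B^n,\CC)$ are the span of the Hodge classes; see \cite[\S3]{Deligne} and \cite[\S6]{vG94}.

The group $G$ preserves $W$ and $\overline{W}$, and it fixes the polarization, which identifies $\overline{W}$ with $W^{\vee}$. So we may view $G$ as a subgroup of $\GL(W)$, acting on $H^1(B,\CC)=W\oplus W^{\vee}$. Since $B$ is of Weil type and $\mathrm{Aut}(\CC)$ permutes $W$ and $\overline{W}$, every conjugate of $\nu$ has weights $(1,1,-1,-1)$ on $W$.

\begin{definition}
A subgroup $L\subset\GL(W)$ is \emph{classical} if it is a product of groups $L_i$, each equal to $\GL(V_i)$, $\Symp(V_i)$ or $\mathrm{O}(V_i)$, and the $L$-module $W$ is a direct sum of copies of the $V_i$ and of their duals.
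\end{definition}

\begin{lemma}\label{lem:groups}
Let $\dim W=4$, and let $G\subset\SL(W)$ be a connected reductive group generated by cocharacters with weights $(1,1,-1,-1)$. Then $G=L\cap\SL(W)$ for a classical subgroup $L\subset\GL(W)$.
\end{lemma}
\begin{proof}
Decompose $W=\bigoplus W_i$ into irreducible representations. The centre of $G$ acts on each $W_i$ by scalars, and the derived group $G'$ acts irreducibly. The group $G$ lies in the connected group $G_0\coloneqq\SL(W)\cap\prod\GL(W_i)$, and we are done if $G=G_0$. We go through the possible dimensions of the $W_i$.

\textit{Case $(4)$.} Here $G$ is semisimple, so it is $\SL_4$, $\Symp_4$, $\SO_4$, or $\SL_2$ acting on $\Sym^3\CC^2$. The last group is excluded, since its cocharacters have weights $(3m,m,-m,-3m)$. We take $L=\GL_4$, $\Symp_4$ or $\mathrm{O}_4$.

\textit{Case $(3,1)$.} A generating cocharacter has weights $\pm(1,1,-1)$ on $W_1$. These do not form an arithmetic progression, so $G'$ is not $\SO_3$, and $G'=\SL_3$. As $G$ acts non-trivially on $W_2$, we get $\dim G=9$ and $G=G_0$.

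\textit{Case $(2,2)$.} The group $G'$ is either $\SL_2\times\SL_2$, or the diagonal $\SL_2$ for some identification $W_1\cong W_2$. If $G=G'$, it is classical, because $\SL_2=\Symp_2$. Otherwise the connected centre of $G$ is $\{(s,s^{-1})\}$. Then either $G=G_0$, or $G$ is the classical group $\GL_2$ acting on $\CC^2\oplus(\CC^2)^{\vee}$.

\textit{Case $(2,1,1)$.} Here $G'=\SL(W_1)$. Some generating cocharacter is not scalar on $W_1$, so it has weights $(1,-1)$ on $W_1$ and opposite weights on the two lines. Thus $G$ contains the classical group $\Symp(W_1)\times\{(s,s^{-1})\}$. This group has codimension $1$ in $G_0$, so $G$ equals one of the two.

\textit{Case $(1,1,1,1)$.} Up to sign, there are three diagonal cocharacters with the given weights. Together they generate $G_0$. Up to reordering the $W_i$, one of them generates $\{(s,s,s^{-1},s^{-1})\}$, and two of them generate $\{(s_1,s_2,s_2^{-1},s_1^{-1})\}$. Both groups are classical.
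\end{proof}

\begin{proposition}\label{prop:powers}
Let $B$ be an abelian fourfold of Weil type whose Hodge--Weil classes are algebraic. Then $B^n$ satisfies the Hodge conjecture for every $n\geq 1$.
\end{proposition}
\begin{proof}
Write $G=L\cap\SL(W)$ as in Lemma \ref{lem:groups}. For every $m$, the group $L$ acts on $H^{\bullet}(B^m,\CC)=\bigwedge^{\bullet}\bigl((W\oplus W^{\vee})^{\oplus m}\bigr)$. The first fundamental theorem for $\GL$, $\Symp$ and $\mathrm{O}$ \cite[\S5.3]{GW} says that the $L$-invariants in any tensor product of the $V_i$ and their duals are spanned by products of invariant $2$-tensors. Since $L$ is reductive and the exterior algebra is a quotient of the tensor algebra, the algebra $H^{\bullet}(B^m,\CC)^L$ is generated in degree $2$. Its elements of degree $2$ are $G$-invariant, hence algebraic by the Lefschetz theorem on $(1,1)$-classes. So all $L$-invariant classes on all powers of $B$ are algebraic.

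The determinant embeds $L/G$ in $\CC^*$. Therefore $H^{\bullet}(B^n,\CC)^G$ is spanned by classes $\beta$ on which $L$ acts through $\det^k$ for some $k\in\ZZ$, and it suffices to treat such a class. The group $L$ acts on $w$ through $\det$ and on $\bar{w}$ through $\det^{-1}$. If $k\geq 0$, the class $\beta\otimes\bar{w}^{\otimes k}$ on $B^n\times B^k$ is $L$-invariant, hence algebraic. Multiply it by the algebraic class $1\otimes w^{\otimes k}$ and push forward to $B^n$. The result is $(\int_B\bar{w}w)^k\beta$, and $\int_B\bar{w}w\neq 0$ because $\bar{w}w$ generates $\bigwedge^8(W\oplus\overline{W})$. So $\beta$ is algebraic. If $k<0$, exchange $w$ and $\bar{w}$ and replace $k$ by $-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Combine Theorem \ref{thm:Weil} and Proposition \ref{prop:powers}.
\end{proof}

\section{An application}

Proposition \ref{prop:powers} makes no assumption on the discriminant. It therefore also applies to the fourfolds covered by Markman's later theorem, which we have not used so far.

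\begin{corollary}
Every power of an abelian fourfold of Weil type, of arbitrary discriminant, satisfies the Hodge conjecture.
\end{corollary}
\begin{proof}
By \cite{Mar25}, the Hodge--Weil classes of every abelian fourfold of Weil type are algebraic. Now apply Proposition \ref{prop:powers}.
\end{proof}

This statement is among those announced in \cite{OAI2}, a preprint which relies on the Hodge conjecture for CM abelian varieties. The deduction above does not need that input.

\end{document}
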